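\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Birkhoff's Theorem for Metrics with\\ Square-Integrable Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Lorentzian metric is of Geroch--Traschen class if it and its inverse are
locally bounded and its first derivatives are locally square integrable. This
is the standard class in which Einstein's equations have a meaning as
distributions, and its members need not be continuous. We prove Birkhoff's
theorem in the whole of this class. Staticity and asymptotic flatness are not
assumed, the area radius need not be a coordinate, and no field equation is
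imposed at the center of symmetry. Every spherically symmetric vacuum metric
of the class is locally isometric to a maximally extended Schwarzschild
space-time, at horizons and centers as well as elsewhere. The isometries form
a canonical analytic atlas, although they can fail to be Lipschitz. If the mass
is not zero there is no center and the space-time is incomplete. The exponent
two is sharp: there is a distributional vacuum metric, bounded with bounded
inverse and with first derivatives in $L^p$ for every $p<2$, for which the
theorem is false. Away from the center the classification extends to every
higher dimension and every cosmological constant.
\end{abstract}

\newpage
\head{Introduction}

Birkhoff's theorem says that a spherically symmetric vacuum space-time is
locally a piece of a Schwarzschild space-time. It goes back to Jebsen (1921) and
Birkhoff (1923) \cite{Jebsen,Birkhoff}, and a proof for $C^2$ metrics is given
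by Hawking and Ellis \cite{HE}. For smooth metrics it has been extended to a
cosmological constant and to general warped products \cite{SW,AW}, and
Tuukkanen \cite{Tu} has recently obtained global versions. Less is known about
the differentiability that it needs. To our knowledge the best general result
is that of Bergmann, Cahen and Komar \cite{BCK}, for continuous and piecewise
$C^1$ metrics. Das and DeBenedictis \cite{DD} allow a jump in $g_{tt}$, but only
for a diagonal metric in area coordinates with $g_{tt}$ of separated form.

Abbassi \cite{Ab} proposed to drop the requirement that the area radius runs
from zero to infinity. For static, asymptotically flat, analytic metrics he
obtained two families of solutions. He argued that they are inequivalent to the
Schwarzschild solution and that some of them are complete fields of a point
mass. Where these metrics are smooth and nondegenerate the classical theorem
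applies to them, so anything new would have to come from a center or a throat
at which regularity is lost. This raises the question whether Einstein's
equations, read in the weak sense, have spherical vacuum solutions that the
classical theorem misses.

The purpose of this article is to answer that question under the sole
regularity assumption
\begin{equation}\label{GT}
g_{\mu\nu},\ g^{\mu\nu}\in L^\infty_\loc,\qquad
\partial_\lambda g_{\mu\nu}\in L^2_\loc .
\end{equation}
The Christoffel symbols are then in $L^2_\loc$ and the Ricci tensor is a
distribution \cite{GeT,SV}. The class (\ref{GT}) contains the metrics of
\cite{BCK}, all Lipschitz metrics, and the continuous metrics with
square-integrable connection of Christodoulou's formulation of strong cosmic
censorship \cite{Ch}. The usual proofs start by choosing area or null
coordinates. That is not possible here, since the gradient of the area radius
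may be unbounded and the null directions may be discontinuous. The general
smoothing theorems of Reintjes and Temple \cite{RT} do not apply either. They
need a more integrable connection and a bound on the Riemann tensor.

We shall find that Birkhoff's theorem holds throughout the class (\ref{GT}),
that a center can be present only if the mass vanishes, and that the theorem
fails if $L^2$ is replaced by $L^p$ with any $p<2$. In particular the claims of
inequivalence and completeness in \cite{Ab} are incorrect, and passing to weak
solutions does not restore them. The precise statement is collected in the
Conclusion.

The algebra that we use is known. It consists of the conservation of the
Misner--Sharp mass \cite{MS} and the first order formalism of two-dimensional
dilaton gravity \cite{GKV}. Our contribution is to show that the integration can
be carried out under (\ref{GT}), that the resulting functions are coordinates,
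also at the center, and that the exponent cannot be lowered.

\head{Spherically Symmetric Weak Solutions}

Let $\M$ be a connected smooth four-manifold with a nontrivial smooth action of
$SO(3)$ whose orbits are two-spheres or points. The set $Z$ of fixed points is
the center, and it may be empty. By the slice theorem a spherical orbit has a
neighborhood $D\times S^2$, with $D$ a plane disc, and a fixed point has a
neighborhood which is a ball in $\mathbb R\times\mathbb R^3$. In both cases the
group rotates the second factor (see \cite{Tu}). Hence $\M\setminus Z$ is
connected. Let $g$ be an invariant metric of signature $(-+++)$ which satisfies
(\ref{GT}) on $\M$, and suppose that $R_{\mu\nu}=0$ as a distribution on
$\M\setminus Z$. We write $H^1=W^{1,2}$, and discs are shrunk when necessary.

The isotropy group $SO(2)$ forbids mixed components on $D\times S^2$ and makes
the angular part a multiple of the round metric $d\Omega^2$. The signature makes
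this multiple positive. Thus
\begin{equation}\label{warp}
g=h+r^2d\Omega^2 ,
\end{equation}
where $h$ is a Lorentzian metric and $r$ a positive function on $D$. Both are in
$H^1$, and both are bounded with bounded inverse.

We shall compare (\ref{warp}) with the following models $(\K_m,g_m)$. For
$m\ne0$,
\begin{equation}\label{model}
g_m=N(r)\,dU\,dV+r^2d\Omega^2,\quad N=\frac{16m^2}{r}e^{-r/2m},\quad
UV=(r-2m)e^{r/2m},
\end{equation}
with $r>0$. For $m>0$ this is the Kruskal space-time. For $m<0$ we take
$U,V>0$, which gives the Schwarzschild space-time of negative mass. The model
$\K_0$ is Minkowski space, in which we put $U=(r-T)/2$, $V=(r+T)/2$ and $N=4$.
Let $G_m$ be the group of isometries of $\K_m$ generated by the antipodal map of
$S^2$, the exchange of $U$ and $V$, and the following maps: for $m\ne0$ the
maps $(U,V)\to(cU,V/c)$ which preserve $\K_m$, and for $m=0$ the translations
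of $T$.

Suppose for a moment that $h$ and $r$ are smooth. The Ricci tensor of
(\ref{warp}) has the components $R_{ab}$ along $D$ and the angular part
$S\,d\Omega^2$, where \cite{AW}
\begin{equation}\label{ricci}
R_{ab}=Kh_{ab}-\frac2r\nabla_a\nabla_br,\qquad S=1-|\nabla r|^2-r\Box r ,
\end{equation}
and $K$ is the Gauss curvature of $h$. With $\kappa=(1-|\nabla r|^2)/2r$ and
$\tau=h^{ab}R_{ab}$ these relations become
\begin{equation}\label{comb}
\nabla_a\nabla_br-\kappa h_{ab}
=-\frac r2\Big(R_{ab}-\frac\tau2h_{ab}\Big)-\frac S{2r}h_{ab},\qquad
K-\frac{2\kappa}r=\frac\tau2-\frac S{r^2}.
\end{equation}
Choose a null coframe $\theta^\pm$, and define its connection form $\omega$ and
two functions $a,b$ by
\begin{equation}\label{frame}
h=2\theta^+\theta^-,\qquad d\theta^\pm=\pm\,\omega\wedge\theta^\pm,\qquad
dr=a\theta^++b\theta^- .
\end{equation}
Then $\nabla\theta^\pm=\pm\,\omega\otimes\theta^\pm$,
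$d\omega=-K\theta^+\wedge\theta^-$ and $|\nabla r|^2=2ab$. The vanishing of the
left sides of (\ref{comb}) is the system
\begin{equation}\label{sys}
da+a\omega=\kappa\theta^-,\qquad db-b\omega=\kappa\theta^+,\qquad
d\omega=-\frac{2\kappa}r\,\theta^+\wedge\theta^- .
\end{equation}

We first show that (\ref{frame}) and (\ref{sys}) hold for weak solutions. Let
$h_\epsilon,r_\epsilon$ be the mollifications of $h,r$. The values of $h$ lie in a
compact set of Lorentzian matrices. By the Poincar\'e inequality in two
dimensions, the distance of $h_\epsilon(x)$ from this set is at most
\begin{equation}\label{vmo}
\frac1{|B_\epsilon|}\int_{B_\epsilon(x)}|h-h_\epsilon(x)|
\le C\|\partial h\|_{L^2(B_\epsilon(x))},
\end{equation}
which tends to zero uniformly in $x$. This is the argument of Schoen and
Uhlenbeck \cite{SU}. So $h_\epsilon$ is Lorentzian with uniformly bounded
inverse when $\epsilon$ is small.

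The pairs of independent covectors of equal Euclidean length form a four-sheeted
smooth covering of the Lorentzian matrices under
$(\theta^+,\theta^-)\to2\theta^+\theta^-$. Since $D$ is simply connected,
$h_\epsilon$ lifts to a smooth coframe $\theta_\epsilon$ with values in a fixed
compact set. Its derivative is
$\partial\theta_\epsilon=\mathcal L(\theta_\epsilon)\partial h_\epsilon$, where
$\mathcal L$ is the inverse of the differential of the covering. Thus
$\theta_\epsilon$ is bounded in $H^1$ and a subsequence converges almost
everywhere. The same formula then gives convergence in $H^1$. The limit is a
bounded $H^1$ coframe with bounded inverse. Moreover
$\omega_\epsilon,a_\epsilon,b_\epsilon$ converge in $L^2$, $\kappa_\epsilon$
converges in $L^1$, and (\ref{frame}) holds in the limit.

The Christoffel symbols of $h_\epsilon+r_\epsilon^2d\Omega^2$ converge in $L^2$ to
those of $g$. Each of the components $R_{ab},S$ of the smoothed metric therefore
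has the form $\partial_cP^c_\epsilon+Q_\epsilon$, with $P_\epsilon\to P$ in $L^2$
and $Q_\epsilon\to Q$ in $L^1$. The vacuum equations say that
$\partial_cP^c+Q=0$. In the frame components of (\ref{comb}) these expressions
are multiplied by smooth functions $u_\epsilon$ of $(\theta_\epsilon,r_\epsilon)$,
and the $u_\epsilon$ are bounded in $H^1\cap L^\infty$. For a test function
$\varphi$ we may use $u_\epsilon\varphi$ as a test function in the vacuum
equations, and so
\begin{equation}
\int u_\epsilon\varphi\,(\partial_cP^c_\epsilon+Q_\epsilon)
=\int\big[(P^c-P^c_\epsilon)\,\partial_c(u_\epsilon\varphi)
+(Q_\epsilon-Q)\,u_\epsilon\varphi\big]\longrightarrow0 .
\end{equation}
Every term of (\ref{sys}) converges as a distribution. Hence (\ref{sys}) holds
for $g$.

Now we integrate. The first two equations of (\ref{sys}) show that
$a,b\in W^{1,1}$. Thus $a,b,r$ are absolutely continuous on almost every line
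parallel to a coordinate axis. The same is true of the mass function
\begin{equation}
m=\frac r2(1-2ab)=r^2\kappa ,
\end{equation}
and on these lines
\begin{equation}\label{dm}
dm=r\kappa\,dr-r\,d(ab)=r\kappa\,dr-r\kappa\,(a\theta^++b\theta^-)=0 .
\end{equation}
So $m$ is constant on $D$, and by connectedness on $\M\setminus Z$. With a prime
for $d/dr$ we have
\begin{equation}\label{f}
2ab=f(r)=1-\frac{2m}r,\qquad \kappa=\frac{f'}2,\qquad
d\omega=\kappa'\,\theta^+\wedge\theta^- .
\end{equation}
In particular $\kappa$ is bounded.

The next step is a gain of integrability. We use Trudinger's inequality
\cite{Tr}: there are absolute constants $c_0,C_0>0$ such that, on any plane
disc $B$,
\begin{equation}\label{trud}
\frac1{|B|}\int_B\exp\frac{c_0(\phi-\bar\phi)^2}{\delta^2}\le C_0
\qquad\text{if }\ \|d\phi\|_{L^2(B)}\le\delta ,
\end{equation}
where $\bar\phi$ is the mean of $\phi$ over $B$. Consequently the exponential of
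an $H^1$ function lies in every $L^p$ with $p<\infty$. By (\ref{sys}),
\begin{equation}
|d\log(1+a^2)|\le2|\omega|+|\kappa\theta^-|\in L^2 ,
\end{equation}
and similarly for $b$. Hence $a,b$ lie in every $L^p$ with $p<\infty$, and $r$ is
H\"older continuous. Using (\ref{sys}) again we see that $a$ and $b$ belong to
\begin{equation}
\B=\bigcap_{q<2}W^{1,q}_\loc(D).
\end{equation}
The elements of $\B$ lie in every $L^p_\loc$ with $p<\infty$, so $\B$ is an algebra
in which the Leibniz rule holds. It contains the $H^1$ functions and their
exponentials. This justifies the computations that follow.

From (\ref{frame}) and (\ref{sys}) we get
$d(b\theta^-)=-d(a\theta^+)=\kappa\,\theta^+\wedge\theta^-$. The form
$\eta=a\theta^+-b\theta^-$ therefore satisfies
\begin{equation}\label{eta}
d\eta=-f'\,\theta^+\wedge\theta^-,\qquad
dr\wedge\eta=-f\,\theta^+\wedge\theta^- .
\end{equation}
Let $m\neq0$, and put $\chi=(2re^{r/2m})^{1/2}$, $\lambda=1/2r+1/4m$ and $k=1/4m$.
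Then
\begin{equation}\label{lam}
\chi'=\lambda\chi,\qquad \kappa+\lambda f=k .
\end{equation}
By (\ref{eta}), (\ref{lam}) and (\ref{f}),
\[
d(\lambda\eta)=-(\lambda f)'\,\theta^+\wedge\theta^-
=\kappa'\,\theta^+\wedge\theta^-=d\omega .
\]
So there is a function $\phi\in H^1$ with $d\phi=\omega-\lambda\eta$. We define
\begin{equation}\label{UV}
U=\chi e^{\phi}a,\qquad V=\chi e^{-\phi}b .
\end{equation}
Since $dr-\eta=2b\theta^-$, differentiation gives
\[
dU=\chi e^\phi\big[\kappa\theta^-+\lambda a\,(dr-\eta)\big]
=\chi e^\phi(\kappa+\lambda f)\,\theta^- .
\]
The same computation applies to $V$, and we obtain
\begin{equation}\label{dUV}
dU=k\chi e^{\phi}\theta^-,\quad dV=k\chi e^{-\phi}\theta^+,\quad
UV=\frac{\chi^2f}2,\quad h=\frac{2\,dU\,dV}{k^2\chi^2}.
\end{equation}
The last two relations are exactly (\ref{model}). We have not divided by $f$, $a$
or $b$, so the horizons and the bifurcation sphere are included. The functions
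$U,V$ are continuous because $dU,dV\in L^4$. If $m<0$ then $UV>0$, and a change of
sign of the coframe, if needed, makes both positive.

If $m=0$, the forms $\omega$, $a\theta^+$ and $b\theta^-$ are closed. Write
$\omega=d\phi$. By (\ref{sys}), $ae^\phi$ and $be^{-\phi}$ are constants with
product $1/2$. We make both equal to $2^{-1/2}$ by choosing the constant in
$\phi$ and the sign of the coframe. Then there are functions $U,V$ with
\begin{equation}\label{flat}
dU=b\theta^-=\frac{e^\phi\theta^-}{\sqrt2},\quad
dV=a\theta^+=\frac{e^{-\phi}\theta^+}{\sqrt2},\quad U+V=r,\quad h=4\,dU\,dV .
\end{equation}

In all cases the map $F=(U,V)$ is in $W^{2,q}_\loc$ for every $q<2$, and
$\Phi=F\times\mathrm{id}_{S^2}$ satisfies $\Phi^*g_m=g$ almost everywhere.

\head{Test for Equivalence}

The identity $\Phi^*g_m=g$ does not yet show that $g$ is equivalent to $g_m$. The
map $F$ need not be $C^1$, so the inverse function theorem is not available, and
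$F$ might cover its image several times. The following points settle this matter
and show how far the result can go.

\medskip
\noindent 1- \emph{The map $F$ is a local homeomorphism.} By (\ref{dUV}) and
(\ref{flat}) its derivative has the form
\begin{equation}\label{DF}
DF=H\,E\,\Theta,\qquad E=\diag(e^\phi,e^{-\phi}),\quad \phi\in H^1 .
\end{equation}
Here $\Theta$, the matrix with rows $\theta^-,\theta^+$, is in $H^1$ and is bounded
with bounded inverse. The matrix $H$ is invertible and H\"older continuous, say
with exponent $\gamma$. At present $H$ is a multiple of the identity, but we do
not use this. We claim that (\ref{DF}) implies
\begin{equation}\label{mod}
\log\frac{|F(x)-F(y)|}{|x-y|}=o\left(\sqrt{\log\frac1{|x-y|}}\,\right)
\qquad\text{as }|x-y|\to0,
\end{equation}
uniformly on compact sets.

Let $x$ range over a compact set, and let a bar denote the mean over $B_s(x)$.
Choose $\delta(s)>0$, tending to zero with $s$, which bounds the $L^2$ norms of
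$d\phi$ and $d\Theta$ on all these discs. For $s<s_0$, Jensen's inequality and
(\ref{trud}) on $B_{s_0}(x)$ give
\[
c_0(\bar\phi_s-\bar\phi_{s_0})^2\le\delta(s_0)^2\log(C_0s_0^2/s^2).
\]
As $s_0$ is arbitrary, $\bar\phi=o(\sqrt{\log(1/s)})$ uniformly in $x$. As in
(\ref{vmo}), $\bar\Theta$ has a uniformly bounded inverse for small $s$. Put
$E_0=\diag(e^{\bar\phi},e^{-\bar\phi})$ and $A=H(x)E_0\bar\Theta$. On $B_s(x)$,
\begin{equation}
A^{-1}DF=\bar\Theta^{-1}\,\big[E_0^{-1}H(x)^{-1}HE_0\big]\,
\big[E_0^{-1}E\big]\,\Theta .
\end{equation}
The first bracket is $I+O(s^\gamma e^{2|\bar\phi|})$ and tends uniformly to $I$. By
(\ref{trud}) and $|e^t-1|\le|t|e^{|t|}$, the means of $|E_0^{-1}E-I|^4$ and of
$|\Theta-\bar\Theta|^4$ are $O(\delta(s)^4)$. Hence the mean of $|A^{-1}DF-I|^4$
tends to zero uniformly. For small $s$ and $|y-x|=s$, Morrey's inequality now gives
\[
\big|A^{-1}(F(y)-F(x))-(y-x)\big|\le s/2 .
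\]
Therefore
\begin{equation}
\frac{s}{2\|A^{-1}\|}\le|F(y)-F(x)|\le\frac{3s}2\|A\| .
\end{equation}
Since $\|A^{\pm1}\|\le Ce^{|\bar\phi|}$, this proves (\ref{mod}). Thus $F$ is
locally injective, and it is open by invariance of domain. Both $F$ and its local
inverse are H\"older continuous with every exponent below one.

\medskip
\noindent 2- \emph{The isometry is unique up to $G_m$.} Consider an equivariant map
of $D\times S^2$ into a model, of class $W^{2,q}_\loc$ for all $q<2$, which pulls
the model metric back to $g$. Up to the antipodal map it is
$\tilde F\times\mathrm{id}$, with $\tilde F=(\tilde U,\tilde V)$. It preserves $r$
and $|\nabla r|^2$, so its model has the same mass $m$, and
$d\tilde U\,d\tilde V=dU\,dV$.

The matrix $D\tilde F\,(DF)^{-1}$ has entries in $\B$ and takes values in the group
preserving $dU\,dV$. It is continuous on almost every coordinate line, so it stays
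in one component of that group. After exchanging $\tilde U$ and $\tilde V$ if
necessary, $d\tilde U=\zeta\,dU$ and $d\tilde V=\zeta^{-1}dV$ with
$\zeta^{\pm1}\in\B$. Exterior differentiation gives
$d\zeta\wedge dU=d\zeta\wedge dV=0$. Hence $\zeta$ is constant and
\[
\tilde U=\zeta U+c_1,\qquad \tilde V=\zeta^{-1}V+c_2 .
\]
The image of $F$ is open and $r$ is preserved. This forces $c_1=c_2=0$ if $m\ne0$,
and $\zeta=1$, $c_1=-c_2$ if $m=0$. So the two maps differ by an element of $G_m$.

\medskip
\noindent 3- \emph{Better metrics have better isometries.} Let $g\in W^{1,p}_\loc$
with $2<p\le\infty$. Then $\theta^\pm\in W^{1,p}$ and $\omega,a,b\in L^p$, so
$\phi\in W^{1,p}$. By (\ref{DF}), $F$ is a local $C^1$ diffeomorphism of class
$W^{2,p}$. In particular a Lipschitz solution is brought to the form (\ref{model})
by a $C^{1,1}$ change of coordinates.

\medskip
\noindent 4- \emph{In general the isometry is not Lipschitz, even if $g$ is
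continuous.} Let $z_0$ be a point with $r>0$ in the $(U,V)$ plane of any model. On
a small disc about the origin of the $(x,y)$ plane put $\rho=\sqrt{x^2+y^2}$,
$L=\log(1/\rho)$ and
\begin{equation}
F=z_0+(xe^{\phi},\,ye^{-\phi}),\qquad \phi=L^\beta,\qquad 0<\beta<\tfrac12 .
\end{equation}
Then $\phi\in H^1$, and the pull-back of $g_m$ has
\[
h=N(r)\,(dx+x\,d\phi)(dy-y\,d\phi),\qquad r\in W^{1,4}.
\]
The forms $x\,d\phi$ and $y\,d\phi$ are $O(L^{\beta-1})$. Their derivatives are
$O(L^{\beta-1}/\rho)$, which is square integrable. So the metric is continuous and
nondegenerate and satisfies (\ref{GT}), and $F\in W^{2,q}$ for all $q<2$.

The metric is smooth and Ricci flat for $\rho>0$. Its Ricci components have the
form $\partial_cP^c+Q$ with $P\in L^2$ and $Q\in L^1$. In the plane there are
cutoff functions with values in $[0,1]$, equal to one near the origin, which tend
to zero in $H^1$. Multiplying a test function by them shows that the Ricci tensor
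vanishes across $\rho=0$ too. But $|F(x,0)-F(0,0)|=|x|\exp L^\beta$, and by point 2
there is no better choice of $F$. Thus the square root in (\ref{mod}) cannot be
replaced by a smaller power. A related loss of control of the differentiable
structure occurs for extensions across null boundaries, as discussed in \cite{CS}.

\medskip
\noindent 5- \emph{Below square integrability the theorem is false.} We use a
double cover branched along one orbit. Such covers are familiar from
two-dimensional topology change \cite{LS}. What has to be arranged here is that the
metric and its inverse stay bounded and that no curvature is concentrated on the
branch orbit.

Let $(\rho,\vartheta)$ be polar coordinates in the $(x,y)$ plane, with unit vectors
$e_\rho,e_\vartheta$, and let a dot denote $d/d\vartheta$. Identify the $(U,V)$
plane with $\mathbb C$. For $0\le\nu<1$ put
\begin{equation}\label{branch}
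F=z_0+\rho\,w(\vartheta),\quad w=e^{\sigma+i\psi},\quad
\psi=2\vartheta+\frac{2\nu}3\sin3\vartheta,\quad \sigma=-\frac12\log\dot\psi .
\end{equation}
The matrix $DF=w\,e_\rho^T+\dot w\,e_\vartheta^T$ depends only on $\vartheta$, and
its determinant is $e^{2\sigma}\dot\psi=1$. So the pull-back $g$ of $g_m$ is bounded
with bounded inverse, and $\partial g=O(1/\rho)$ lies in $L^p$ for every $p<2$.

A direct computation gives $\ddot w+w=uw$ with the real function
$u=1+\ddot\sigma+\dot\sigma^2-\dot\psi^2$. Hence
$(DF)^{-1}d(DF)=u\,e_\rho e_\vartheta^T\,d\vartheta$. By the transformation law of
the Christoffel symbols, the matrix of connection forms of $g$, in the coordinates
$x,y$ and any angular coordinates, is
\begin{equation}
\Gamma=u(\vartheta)\,e_\rho e_\vartheta^T\,d\vartheta+\text{bounded terms}.
\end{equation}
Since $d\vartheta\wedge d\vartheta=0$, the quadratic term $\Gamma\wedge\Gamma$ is
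$O(1/\rho)$ and is integrable. The curvature $d\Gamma+\Gamma\wedge\Gamma$ is
therefore a well-defined distribution. By Stokes' theorem it is the bounded
pull-back of the curvature of $g_m$ plus the term
\begin{equation}\label{delta}
\Big(\int_0^{2\pi}u\,e_\rho e_\vartheta^T\,d\vartheta\Big)\,
\delta(x)\delta(y)\,dx\wedge dy .
\end{equation}
The Fourier modes of $u$ are multiples of three, while those of
$e_\rho e_\vartheta^T$ are $0$ and $\pm2$. So (\ref{delta}) vanishes when the mean
of $u$ does. From $\dot\psi=2(1+\nu\cos3\vartheta)$ we find
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}u\,d\vartheta
=\frac94\Big(\frac1{\sqrt{1-\nu^2}}-1\Big)-3-2\nu^2 .
\end{equation}
This equals $-3$ at $\nu=0$ and tends to $+\infty$ as $\nu\to1$. We fix $\nu$ at a
zero. Then $R_{\mu\nu}=0$ as a distribution everywhere, including $\rho=0$.

Now $\psi$ increases by $4\pi$ in one turn, so $F$ is not injective on any punctured
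disc about the origin. A punctured disc is connected and $g$ is smooth over it. By
point 2, every equivariant isometry of the class considered there agrees with
$F\times\mathrm{id}$ up to one element of $G_m$. None of them is injective near the
orbit $\rho=0$. Thus Birkhoff's theorem fails for this vacuum metric, and there is
such an example for every $m$.

\head{The Center and Completeness}

We return to the class (\ref{GT}) and suppose that $Z$ is not empty. Near a point of
$Z$ take coordinates $(t,x^i)\in\mathbb R\times\mathbb R^3$, and put $\rho=|x|$ and
$n^i=x^i/\rho$. Off the axis the metric has the form (\ref{warp}) over a half disc
$D^+=\{t^2+\rho^2<\epsilon^2,\ \rho>0\}$. In a Euclidean orthonormal frame adapted to
the spheres its matrix is $\diag(h,r^2/\rho^2,r^2/\rho^2)$. So $h$ and $h^{-1}$ are
bounded on all of $D^+$, and
\begin{equation}\label{rrho}
c\rho\le r\le C\rho
\end{equation}
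with $c>0$. Differentiating $r^2/\rho^2=\frac12(\delta^{ij}-n^in^j)g_{ij}$ gives
\begin{equation}\label{dr}
|\partial r|\le C(1+\rho|\partial g|).
\end{equation}
The Euclidean volume element is $4\pi\rho^2d\rho\,dt$, so (\ref{GT}) implies
$r\in H^1(D^+)$. But $|1-2m/r|=|h^{ab}\partial_ar\,\partial_br|\le C|\partial r|^2$.
By (\ref{rrho}) the function $m/\rho$ is then integrable over $D^+$, and this is
possible only if
\begin{equation}
m=0 .
\end{equation}
Non-integrability of $dr$ is also the obstruction used by Cameron and Sbierski
\cite{CS} at null singularities.

It remains to show that the center is an ordinary line of Minkowski space. The
argument of point 1 is not available, because we have no $H^1$ bound for $h$ up to
the axis. We use instead the following theorem of Iwaniec and \v Sver\'ak \cite{IS}.
\emph{If $F$ is a complex-valued $H^1$ function on a bounded plane domain, with
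Jacobian $J>0$ almost everywhere and $|DF|^2/J\in L^1$, then $F=\Psi\circ W$, where
$W$ is a homeomorphism onto a plane domain and $\Psi$ is holomorphic.}

On each small disc in $D^+$ the form $\eta$ equals $*dr$ or $-*dr$, where $*$ is the
Hodge operator of $h$. The sign is constant on the disc, since $\det\Theta$ is an
$H^1$ function whose modulus is bounded away from zero. By (\ref{eta}) with $f=1$,
the form $*dr$ is closed. It is also square integrable on $D^+$, so it equals $dT$
for some $T\in H^1(D^+)$, and $h=dr^2-dT^2$. After reversing $T$ if necessary, the
Jacobian of $F=T+ir$ is $J=|\det h|^{1/2}$, which is bounded below.

Extend $T$ evenly and $r$ oddly to $\rho<0$. By (\ref{rrho}) the extended map is in
$H^1$ of the full disc, and its Jacobian is even. Thus $|DF|^2/J$ is integrable and
$F=\Psi\circ W$ as above, with $\Psi$ not constant. By (\ref{rrho}) the preimage of
the real line under $F$ is exactly the segment $\rho=0$. Suppose that $\Psi'$
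vanished at the image under $W$ of a point of this segment. The preimage would then
contain at least four arcs meeting only at that point, which is impossible in a
segment. Hence $F$ is a local homeomorphism along the axis.

It follows that
\begin{equation}
\Phi(t,x)=(T,\,r\,n^i)
\end{equation}
is continuous and injective near the given point. It is therefore an equivariant
homeomorphism onto an open subset of Minkowski space. It belongs to $H^1$ because
$|D\Phi|\le C(|DF|+r/\rho)$, and $\Phi^*g_0=g$ almost everywhere. Off the axis it is
one of the maps (\ref{flat}), up to $G_0$.

The maps $\Phi$ now cover all of $\M$. By point 2, and by continuity at the axis,
their transition maps are locally elements of $G_m$. They form an analytic atlas in
which the metric and the group action are analytic. Continuation of one chart along
paths gives a local isometry of the universal cover of $\M$ into $\K_m$, and the
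global results of \cite{Tu} become applicable. We define geodesics by means of this
atlas. If $g$ is smooth, the construction is smooth off the center and gives the
usual geodesics there.

For $m\ne0$ the space-time is never complete. Indeed $\nabla\nabla r=\kappa h$ shows
that $r$ is an affine function along radial null geodesics. Through a point where
$dr\ne0$ there is such a geodesic on which $r$ decreases at unit rate. Since $Z$ is
empty, $r$ is positive on all of $\M$, and so this geodesic has finite affine length.

This decides the status of the two families of \cite{Ab}, whose radial coordinate we
call $\xi$ and whose mass is $M>0$. The first has $r=\xi+\alpha M$. For $\alpha>2$ it
is the part $r>\alpha M$ of the Schwarzschild exterior. It is incomplete and
extendible, and no center can be attached to it within the class (\ref{GT}). The
second has $r^2=\xi^2+a_1M\xi+a_2M^2$. In the range claimed there to be regular,
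$g_{\xi\xi}$ vanishes at $\xi=-a_1M/2$, where $r$ has a positive minimum. In the
models $r$ has no positive local minimum. Hence no change of the coordinates $t,\xi$
turns this throat into a vacuum metric of the class (\ref{GT}).

\head{A More General Case}

The restriction to four dimensions and to a vanishing cosmological constant can be
removed. Let $n\ge2$, and let $SO(n+1)$ act with the local forms $D\times S^n$ and
$\mathbb R\times\mathbb R^{n+1}$. Suppose that $g$ is invariant, satisfies (\ref{GT}),
and obeys $R_{\mu\nu}=\ell g_{\mu\nu}$ off the center, with $\ell$ constant. In place
of (\ref{ricci}) we have \cite{AW}
\[
R_{ab}=Kh_{ab}-\frac nr\nabla_a\nabla_br,\qquad
S=(n-1)(1-|\nabla r|^2)-r\Box r .
\]
The same approximation argument gives the first two equations of (\ref{sys}) and
$d\omega=-K\theta^+\wedge\theta^-$, now with
\begin{equation}\label{kgen}
\kappa=\frac{(n-1)(1-2ab)}{2r}-\frac{\ell r}2,\qquad K=\ell+\frac{n\kappa}r .
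\end{equation}
As in (\ref{dm}), the function $m=\frac12r^{n-1}\big(1-2ab-\ell r^2/(n+1)\big)$ is
constant. Therefore (\ref{f}) and (\ref{eta}) hold with
\begin{equation}\label{fgen}
f=1-\frac{2m}{r^{n-1}}-\frac{\ell r^2}{n+1}.
\end{equation}
As before $a,b\in\B$ and $r$ is H\"older continuous. Fix $x_0\in D$ and put
$r_0=r(x_0)$.

Suppose first that $r_0$ is not a multiple zero of $f$. Take $k=1$ if $f(r_0)\ne0$ and
$k=\kappa(r_0)$ otherwise. Then $k\ne0$, and $\lambda=(k-\kappa)/f$ is analytic near
$r_0$. With $\chi=\exp\int\lambda\,dr$ the relations (\ref{lam}) hold, and
(\ref{dUV}) follows. Since $(\chi^2f/2)'=k\chi^2\ne0$, the radius $r$ is an analytic
function of $UV$. Thus (\ref{dUV}) is the Kruskal form of the
Schwarzschild--Tangherlini--(anti) de Sitter metric
\begin{equation}\label{ST}
-f\,dt^2+f^{-1}dr^2+r^2d\Omega_n^2 ,
\end{equation}
and $(U,V)$ is a local homeomorphism by point 1.

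Now let $f(r_0)=f'(r_0)=0$. By (\ref{kgen}) this requires $\ell r_0^2=n-1$. Since
$d\omega$ is bounded, the Newtonian potential provides a form $\omega_0$, lying in
$W^{1,p}$ for all finite $p$, with $d\omega_0=d\omega$. Write $\omega=\omega_0+d\phi$
with $\phi\in H^1$, and put
\[
\hat\theta^\pm=e^{\mp\phi}\theta^\pm,\qquad \hat a=e^\phi a,\qquad
\hat b=e^{-\phi}b .
\]
These quantities satisfy the same equations with $\omega_0$ in place of $\omega$. So
$\hat a$ and $\hat b$ lie in $W^{1,4}$ and are H\"older continuous. If
$\hat a(x_0)\ne0$, the form $\hat\theta^-/\hat a$ is closed near $x_0$. Calling it
$dv$, we get
\begin{equation}\label{EF}
h=2\,dr\,dv-f\,dv^2 .
\end{equation}
This is the Eddington--Finkelstein form of (\ref{ST}) at a degenerate horizon. The
derivative of $(v,r)$ has the form (\ref{DF}), where $H$ has the rows $(1/\hat a,0)$
and $(\hat b,\hat a)$. So point 1 applies. The case $\hat b(x_0)\ne0$ is symmetric.

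In the remaining case $Y=(r-r_0,\hat a,\hat b)$ vanishes at $x_0$. Since
$|\kappa|\le C|r-r_0|$, the equations give $|dY|\le G|Y|$ with $G\in L^4$. By Morrey's
inequality the oscillation of $\log(|Y|^2+\epsilon)$ near $x_0$ is bounded
independently of $\epsilon>0$. Its value at $x_0$ is $\log\epsilon$, so $Y$ vanishes
near $x_0$. Thus $r=r_0$ and $d\omega_0=-\ell\,\hat\theta^+\wedge\hat\theta^-$ there.

Consider the linear system
\begin{equation}\label{pf}
ds=a_*\hat\theta^++b_*\hat\theta^-,\quad
da_*+a_*\omega_0=-\ell s\,\hat\theta^-,\quad
db_*-b_*\omega_0=-\ell s\,\hat\theta^+ .
\end{equation}
Its compatibility conditions are the equations for $d\hat\theta^\pm$ and $d\omega_0$.
We use Mardare's theorem \cite{Ma}: \emph{on a simply connected plane domain, a linear
Pfaff system with coefficients in $L^p_\loc$, $p>2$, which is compatible in the sense
of distributions, has a $W^{1,p}_\loc$ solution with any prescribed value at one
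point.} Take $(s,a_*,b_*)=(0,1,\frac12)$ at $x_0$. By (\ref{pf}) the function
$2a_*b_*+\ell s^2$ is constant, and so it equals one. The derivation of (\ref{EF}),
with $s,a_*,b_*$ in place of $r,\hat a,\hat b$, gives a local homeomorphism $(v,s)$ in
which
\begin{equation}\label{Nar}
g=2\,ds\,dv-(1-\ell s^2)\,dv^2+r_0^2\,d\Omega_n^2 .
\end{equation}
This is the Nariai metric. In each case the chart is in $W^{2,q}_\loc$ for all $q<2$
and obeys (\ref{mod}).

At a center, (\ref{rrho}) and (\ref{dr}) show that $\rho^{n-2}|\partial r|^2$ is
integrable over $D^+$. By (\ref{fgen}) the function $m/\rho$ is again integrable, so
$m=0$ in every dimension. For $n=2$ the construction of the chart at the center also
goes through, with the closed form $dT=\pm*dr/f$ and $h=dr^2/f-f\,dT^2$. It identifies
the center with an ordinary line of Minkowski, de Sitter or anti-de Sitter space. For
$n>2$ the weight $\rho^{n-2}$ prevents this use of \cite{IS}, and we make no claim
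about a chart at the center itself.

\head{Conclusion}

We have proved the following form of Birkhoff's theorem.

\medskip
\noindent\textbf{Theorem.} \emph{Let $SO(3)$ act smoothly and nontrivially on a
connected four-manifold $\M$, with two-spheres and points as orbits, and let $Z$ be the
set of fixed points. Let $g$ be an invariant Lorentzian metric which satisfies
(\ref{GT}) and whose Ricci tensor vanishes as a distribution on $\M\setminus Z$. Then
there is a real number $m$ with the following properties.}

\emph{(i) Every point of $\M$ has an invariant neighborhood with an equivariant
homeomorphism $\Phi$, of class $H^1$, onto an open subset of $\K_m$, such that
$\Phi^*g_m=g$ almost everywhere.}

\emph{(ii) Off $Z$ the map $\Phi$ is in $W^{2,q}_\loc$ for all $q<2$, is unique in this
class up to $G_m$, and obeys (\ref{mod}) on the orbit space. It is in $W^{2,p}_\loc$
there if $g\in W^{1,p}_\loc$ with $2<p\le\infty$. The maps $\Phi$ form an analytic
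atlas of $\M$.}

\emph{(iii) If $m\ne0$, then $Z$ is empty and $\M$ is null geodesically incomplete.}

\medskip
The theorem becomes false if $L^2$ in (\ref{GT}) is replaced by $L^p$ for any $p<2$,
and the power of the logarithm in (\ref{mod}) cannot be lowered. With a cosmological
constant and in any dimension $n+2\ge4$, the only weak solutions away from the center
are locally (\ref{ST}), with its extensions through horizons, and (\ref{Nar}).

\begin{thebibliography}{99}

\bibitem{Jebsen} Jebsen, J.T., Ark. Mat. Astron. Fys. 15, no. 18 (1921).

\bibitem{Birkhoff} Birkhoff, G.D., \emph{Relativity and Modern Physics}, Harvard
University Press (1923).

\bibitem{HE} Hawking, S.W. and Ellis, G.F.R., \emph{The Large Scale Structure of
Space-Time}, Cambridge University Press (1973), Appendix B.

\bibitem{SW} Schleich, K. and Witt, D.M., \emph{A simple proof of Birkhoff's theorem
for cosmological constant}, arXiv:0908.4110.

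\bibitem{AW} An, X. and Wong, W.W.Y., \emph{Warped product space-times},
arXiv:1707.01483.

\bibitem{Tu} Tuukkanen, T.A., \emph{A geometric definition and classification of
spherically symmetric spacetimes with applications to Birkhoff's theorem},
arXiv:2612.23700.

\bibitem{BCK} Bergmann, P.G., Cahen, M. and Komar, A.B., J. Math. Phys. 6, 1 (1965).

\bibitem{DD} Das, A. and DeBenedictis, A., \emph{Spherical gravitating systems of
arbitrary dimension}, gr-qc/0110083.

\bibitem{Ab} Abbassi, A.H., \emph{General Birkhoff's theorem}, gr-qc/0103103.

\bibitem{GeT} Geroch, R. and Traschen, J., Phys. Rev. D 36, 1017 (1987).

\bibitem{SV} Steinbauer, R. and Vickers, J.A., \emph{On the Geroch--Traschen class of
metrics}, arXiv:0811.1376.

\bibitem{Ch} Christodoulou, D., \emph{The Formation of Black Holes in General
Relativity}, European Mathematical Society (2009).

\bibitem{RT} Reintjes, M. and Temple, B., \emph{Optimal regularity and Uhlenbeck
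compactness for general relativity and Yang--Mills theory}, Proc. R. Soc. A 479 (2023).

\bibitem{MS} Misner, C.W. and Sharp, D.H., Phys. Rev. 136, B571 (1964).

\bibitem{GKV} Grumiller, D., Kummer, W. and Vassilevich, D.V., Phys. Rep. 369, 327
(2002).

\bibitem{SU} Schoen, R. and Uhlenbeck, K., J. Differential Geom. 18, 253 (1983).

\bibitem{Tr} Trudinger, N.S., J. Math. Mech. 17, 473 (1967).

\bibitem{CS} Cameron, P. and Sbierski, J., \emph{Spherically symmetric inextendibility
of weak null singularities with Christoffel symbols in $L^s_\loc$}, arXiv:2609.05167.

\bibitem{LS} Louko, J. and Sorkin, R.D., Class. Quantum Grav. 14, 179 (1997).

\bibitem{IS} Iwaniec, T. and \v Sver\'ak, V., \emph{On mappings with integrable
dilatation}, Proc. Amer. Math. Soc. 118, 181 (1993).

\bibitem{Ma} Mardare, S., \emph{On Pfaff systems with $L^p$ coefficients in dimension
two}, C. R. Math. Acad. Sci. Paris 340, 879 (2005); J. Math. Pures Appl. 84, 1659
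(2005).

\end{thebibliography}
\end{document}
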